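\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fl{\mathfrak{l}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\NN{\mathcal{N}}
\def\eu{\mathrm{eu}}
\def\ch{\operatorname{ch}}
\def\Tr{\operatorname{Tr}}
\def\Rad{\operatorname{Rad}}
\def\Ann{\operatorname{Ann}}
\def\End{\operatorname{End}}
\def\Mat{\operatorname{Mat}}
\def\Fun{\operatorname{Fun}}
\def\gr{\operatorname{gr}}
\def\Re{\operatorname{Re}}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
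\numberwithin{equation}{section}

\begin{document}
\title{Supertraces and ideals of rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radical of every trace, supertrace and twisted trace on a rational Cherednik algebra, at every parameter, in terms of category $\OO$. For the symmetric group $S_n$ this decides the conjecture of Konstein and Tyutin that every ideal is the radical of a trace or a supertrace. The conjecture fails exactly when $n\geq4$ is even and the parameter lies in $\frac12+\Z$, and then for a single ideal. For an arbitrary complex reflection group we prove that every maximal ideal is the radical of a supertrace. Hence the algebra is simple if and only if all its nonzero supertraces are nondegenerate.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $W\sub GL(\h)$ be a complex reflection group, and let $H=H_c(W,\h)$ be its rational Cherednik algebra, graded by $\deg\h^*=1$, $\deg\h=-1$, $\deg W=0$. For $\zeta\in\C^\times$, a \emph{$\zeta$-trace} is a linear map $T:H\to\C$ with $T(ab)=\zeta^{\deg a}T(ba)$. Thus $1$-traces are traces, and $(-1)$-traces are supertraces. The \emph{radical} $\Rad T$ is the kernel of the form $(a,b)\mapsto T(ab)$. It is a two-sided ideal, and $T$ is called \emph{degenerate} if $\Rad T\neq0$.

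Konstein and Vasiliev \cite{KV} counted the supertraces for $W=S_n$, where $H$ is the algebra of observables of the Calogero model, and proposed to find ideals as their radicals. Konstein and Tyutin \cite{KT} counted traces and supertraces on all symplectic reflection algebras. Their count is independent of $c$ and does not say which of them are degenerate. To our knowledge that question has been answered only in ranks one and two: for $S_2$ in \cite{V}, for $S_3$ in \cite{K}, for dihedral groups in \cite{KT2,KT3,BKT}, and for the closely related quantized Kleinian singularities of type $A$ in \cite{FW}.

By Losev's Theorem 5.8.1 in \cite{L}, the algebra $H_c(S_n,\C^{n-1})$ is simple unless $c=r/d$ in lowest terms with $2\leq d\leq n$, in which case its proper ideals form a chain
\begin{equation}\label{chain}
0=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_{\lfloor n/d\rfloor}.
\end{equation}
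Conjecture 2.1.1 of \cite{KT} asserts that each nonzero ideal in this chain is the radical of a trace or a supertrace. Our first result decides the conjecture for all $n$ and $c$.

\begin{thm}\label{thm conj}
The ideal $I_k$ is the radical of a supertrace unless $d=2$ and $n=2k+2$. In that case it is the radical of neither a supertrace nor a trace.
\end{thm}

The first counterexample is therefore $I_1\sub H_{1/2}(S_4,\C^3)$. The case $k=0$ shows that for $n\geq3$ there is a nondegenerate supertrace at every value of $c$.

\subsection{Twisted traces and characters}
Theorem \ref{thm conj} rests on a description of twisted traces which holds for any $W$. Write the Euler element as $\eu=\sum x_iy_i+z$, with $z$ central in $\C W$. Identify $K_0(\OO)\otimes\C$ with class functions on $W$ by sending the standard module $\Delta(\tau)$ to the character of $\tau$. For $M\in\OO$ and $a\in H$ of degree zero, set
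\[
\ch_M(a;t)=\sum_\beta e^{t\beta}\Tr(a|M_\beta),
\]
where the $M_\beta$ are the generalized eigenspaces of $\eu$. We let $\ch_M$ vanish in the other degrees. This extends to a meromorphic function of $t\in\C$, and by linearity we obtain $\ch_v$ for $v\in K_0(\OO)\otimes\C$. Fix $\theta$ with $e^\theta=\zeta$, and put
\[
\Omega_\theta=\{v\ :\ v(e^{\theta z}w)=0\text{ for all }w\in W\text{ with }\det\nolimits_{\h^*}(1-\zeta w)=0\}.
\]

\begin{thm}\label{thm char}
The functions $\ch_v(a;t)$, $a\in H$, are all holomorphic at $t=\theta$ if and only if $v\in\Omega_\theta$. The map $v\mapsto T_v=\ch_v(-;\theta)$ is an isomorphism from $\Omega_\theta$ onto the space of $\zeta$-traces. If $v=\sum v_L[L]$ in the basis of simple modules, then
\[
\Rad T_v=\bigcap_{v_L\neq0}\Ann L.
\]
\end{thm}

The link between twisted traces and characters comes from the work of Kamnitzer, McBreen and Proudfoot \cite{KMP} and of Etingof and Stryker \cite{ES}; see also \cite{GO}. These papers study the differential equations satisfied by characters, and in \cite{ES} traces are obtained by evaluating characters at a generic twist. The twists $\pm1$ are poles of the characters of standard modules. What is new here is the exact condition for these poles to cancel, and the resulting formula for radicals.

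\subsection{Counting traces for the symmetric group}
For $S_n$, the position of $\Omega_\theta$ relative to the simple modules can be computed in Fock space.

\begin{thm}\label{thm count}
Let $c=r/d$ be as in \eqref{chain}, and let $\zeta$ be a root of unity of order $\ell\geq2$. The dimension of the space of $\zeta$-traces on $H/I_k$ is the number of partitions of $n$ in which each part occurs fewer than $\ell$ times and the parts divisible by $d$ have sum at least $kd$.
\end{thm}

For supertraces these are partitions into distinct parts, and $k=0$ gives back the count of \cite{KV}.

\subsection{Maximal ideals}
The ideal missed in Theorem \ref{thm conj} is never maximal. This is an instance of a general fact.

\begin{thm}\label{thm max}
Let $W$ be any complex reflection group, let $c$ be arbitrary, and let $\zeta\neq1$. Then every maximal ideal of $H$ is the radical of a $\zeta$-trace. In particular, $H$ is simple if and only if all its nonzero supertraces are nondegenerate.
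\end{thm}

The statement is false for $\zeta=1$, already for $S_3$ at $c=1/2$. The proof compares $H/I$ with a Cherednik algebra for a central extension of a relative Weyl group. The use of such groups, with parameters found in corank one, appears for Hecke algebras in work of Losev and Shelley-Abrahamson \cite{LS}. The comparison through a fractional ideal is in the spirit of Berest and Chalykh \cite{BC}.

\subsection{Further questions}
For a general $W$, Theorem \ref{thm char} reduces the question of which non-maximal ideals are radicals to linear algebra with the decomposition matrix of $\OO$. We give a closed answer only for $S_n$. Our methods need the Euler element, and we do not know whether Theorem \ref{thm max} holds for supertraces on all symplectic reflection algebras.

\subsection{Summary of sections}
Section 2 fixes notation and collects known facts. Theorem \ref{thm char} is proved in Section 3, and Theorems \ref{thm count} and \ref{thm conj} in Section 4. Section 5, which is independent of Section 4, contains the proof of Theorem \ref{thm max}.

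\section{Recollections}

\subsection{Cherednik algebras}\label{sec cherednik}
Let $G$ be a finite group acting linearly on $\h$. For use in Section 5 we allow the action to have a kernel, as in \cite{C}. Let $S$ be the set of $s\in G$ for which $s-1$ has rank one on $\h$. For $s\in S$ choose eigenvectors $\alpha_s\in\h^*$, $\alpha_s^\vee\in\h$ with eigenvalues $\lambda_s^{\pm1}\neq1$ and $\langle\alpha_s,\alpha_s^\vee\rangle=2$. Given a class function $c$ on $S$, the algebra $H=H_c(G,\h)$ of \cite{EG} is the quotient of $T(\h\oplus\h^*)\rtimes G$ by
\[
[x,x']=[y,y']=0,\qquad [y,x]=\langle x,y\rangle-\sum_{s\in S}c_s\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s,
\]
for $x,x'\in\h^*$ and $y,y'\in\h$. Put $\kappa_s=2c_s/(1-\lambda_s)$. The Dunkl operators
\begin{equation}\label{dunkl}
y\mapsto\partial_y+\sum_{s\in S}\kappa_s\langle\alpha_s,y\rangle\alpha_s^{-1}s
\end{equation}
embed $H$ in $D(\h^{reg})\rtimes G$, and $\gr H=\C[\h\times\h^*]\rtimes G$ for the order filtration. In particular $H$ is Noetherian and free over $\C[\h]$. Elements of $\C[\h]^G$ and of $S(\h)^G$ act locally ad-nilpotently on $H$.

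A kernel does not affect the usual proof that the operators \eqref{dunkl} commute. Their commutator commutes with functions, so it involves only group elements acting trivially on $\h$. These arise only as products $ss'$ with $\alpha_s$ proportional to $\alpha_{s'}$, and the coefficients of such products vanish by antisymmetry.

For dual bases $x_i,y_i$ set
\[
z=-\sum_{s\in S}\kappa_ss,\qquad \eu=\sum_ix_iy_i+z.
\]
Then $[\eu,a]=(\deg a)a$ for homogeneous $a$. Hence every ideal is graded, and every $\zeta$-trace vanishes in nonzero degrees. It follows that $(-1)$-traces are the same as supertraces, and that $\Rad T$ is the largest two-sided ideal on which $T$ vanishes. For other graded algebras we include vanishing in nonzero degrees in the definition of a $\zeta$-trace.

\subsection{Category $\OO$}
We refer to \cite{GGOR}. For an irreducible representation $\tau$ of $G$, let $c_\tau$ be the scalar by which $z$ acts on $\tau$. The standard module $\Delta(\tau)=\C[\h]\otimes\tau$ is graded by polynomial degree, and $\eu$ acts on $\Delta(\tau)_j$ by $c_\tau+j$. The standard modules and their simple quotients $L(\tau)$ give two bases of $K_0(\OO)$. By the Dunkl embedding, $\bigoplus_\tau\Delta(\tau)$ is a faithful module.

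\subsection{The Bezrukavnikov--Etingof construction}\label{sec BE}
Let $W$ be a complex reflection group and $W_0$ a parabolic subgroup. Let $E$ be an $H_c(W_0,\h)$-module on which $\alpha_s$ is invertible for all $s\in S\setminus W_0$. By Theorem 3.2 of \cite{BE}, the space $\Fun_{W_0}(W,E)$ of maps $f:W\to E$ with $f(w_0w)=w_0f(w)$ is an $H_c(W,\h)$-module, with
\begin{equation}\label{BE}
\begin{gathered}
(gf)(w)=f(wg),\qquad (xf)(w)=w(x)f(w),\\
(yf)(w)=w(y)f(w)+\sum_{s\in S\setminus W_0}\kappa_s\langle\alpha_s,wy\rangle\alpha_s^{-1}\big(f(sw)-f(w)\big).
\end{gathered}
\end{equation}
The theorem is stated there for a completion of $H_c(W_0,\h)$, which contains the localization at these $\alpha_s$. The formulas show that for a parabolic subgroup $W_1\supseteq W_0$ we have
\begin{equation}\label{transitive}
\Fun_{W_0}(W,E)=\Fun_{W_1}(W,\Fun_{W_0}(W_1,E)).
\end{equation}

\section{Twisted Traces and Characters}

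Here we prove Theorem \ref{thm char} for any $(G,\h,c)$ as in Section \ref{sec cherednik}. Fix $\zeta$, and for $g\in G$ let $m(g)$ be the dimension of $\ker(1-\zeta g)$ on $\h^*$. Let $u$ be a formal variable and put $q=\zeta e^u$.

\subsection{Families of traces}

\begin{definition}
Let $R$ be $\C[[u]]$, $\C((u))$, or $\C((u))/\C[[u]]$. A \emph{family} with values in $R$ is a linear map $\phi:H\to R$ such that
\[
\phi(ab)=q^{\deg a}\phi(ba),\qquad \phi(\eu\,a)=\partial_u\phi(a).
\]
\end{definition}

A family vanishes in nonzero degrees and restricts to a class function on $G$.

\begin{lemma}\label{lemma taylor}
Evaluation at $u=0$ identifies families with values in $\C[[u]]$ with $\zeta$-traces. The inverse sends $T$ to $a\mapsto T(ae^{u\,\eu})$.
\end{lemma}

\begin{proof}
The displayed map is a family because $e^{u\,\eu}a=e^{u\deg a}ae^{u\,\eu}$. A family is determined by its value at $u=0$ because $\partial_u^j\phi(a)=\phi(\eu^ja)$.
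\end{proof}

Let $F_k$ be the span of the elements $ag$, where $g\in G$ and $a$ is a degree zero product of at most $2k$ vectors from $\h^*\cup\h$. Reordering the factors of $a$ changes $ag$ by an element of $F_{k-1}$. Given $g$, choose a basis $x_i$ of $\h^*$ with $g(x_i)=\lambda_ix_i$, and let $y_i$ be the dual basis. Put $p_v=q\lambda_i$ for $v=x_i$, and $p_v=(q\lambda_i)^{-1}$ for $v=y_i$. Any family satisfies $\phi(vbg)=p_v\phi(bvg)$, and so
\begin{equation}\label{reduction}
(1-p_v)\,\phi(vbg)=p_v\,\phi([b,v]g).
\end{equation}
This is the reduction step of \cite{KV,KT}, with a variable twist.

For $a$ of degree zero and an indeterminate $\mathsf q$, set $\chi_\tau(a;\mathsf q)=\sum_j\mathsf q^j\Tr(a|\Delta(\tau)_j)$. Let $\chi_\tau$ vanish in other degrees. Then $\chi_\tau(ab;\mathsf q)=\mathsf q^{\deg a}\chi_\tau(ba;\mathsf q)$, so \eqref{reduction} applies with $\mathsf q$ in place of $q$. Since $\chi_\tau(g;\mathsf q)=\tau(g)/\det_{\h^*}(1-\mathsf qg)$, induction on $F_k$ shows that $\chi_\tau(a;\mathsf q)$ is rational in $\mathsf q$, with poles only at roots of unity. For a monomial $a$ it is polynomial in $c$. We have $\ch_{\Delta(\tau)}(a;t)=e^{tc_\tau}\chi_\tau(a;e^t)$. As $\ch$ is additive on exact sequences, this gives the meromorphic continuation used in the introduction.

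For a class function $f=\sum f_\tau\tau$ we obtain a family with values in $\C((u))$,
\[
\Phi_f(a)=\sum_\tau f_\tau e^{uc_\tau}\chi_\tau(a;q),
\]
whose restriction to $G$ is
\begin{equation}\label{on G}
\Phi_f(g)=\frac{f(e^{uz}g)}{\det_{\h^*}(1-qg)}.
\end{equation}

\begin{lemma}\label{lemma laurent}
Every family with values in $\C((u))$ equals $\Phi_f$ for a unique $f$.
\end{lemma}

\begin{proof}
By \eqref{reduction}, such a family is determined by its restriction to $G$, and
\[
\partial_u\phi(g)=\phi(zg)+\sum_i\frac{q\lambda_i}{1-q\lambda_i}\,\phi([y_i,x_i]g).
\]
This is a first order linear system over $\C((u))$ with one unknown for each conjugacy class. Its solution space has dimension at most the number of classes. On the other hand $f\mapsto\Phi_f$ is injective by \eqref{on G}.
\end{proof}

\subsection{Cancellation of poles}
A symplectic version of the next lemma is in Section 2.2 of \cite{KT}.

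\begin{lemma}\label{lemma eigenspace}
For $s\in S$ we have $m(sg)\geq m(g)-1$. Equality holds if $s$ does not fix $E=\ker(1-\zeta g)$ pointwise.
\end{lemma}

\begin{proof}
The inequality holds because $\zeta sg$ fixes $E\cap\ker(s-1)$. Suppose $s$ moves a vector of $E$, and choose a $G$-invariant Hermitian form. Then $\operatorname{Im}(\zeta g-1)=E^\perp$ and $\alpha_s\notin E^\perp$. If $\zeta sgx=x$, then $\zeta gx-x=s^{-1}x-x$ lies in $E^\perp\cap\C\alpha_s=0$. Thus $x\in E\cap\ker(s-1)$.
\end{proof}

\begin{prop}\label{prop poles}
The family $\Phi_f$ takes values in $\C[[u]]$ if and only if $f(g)=0$ whenever $m(g)>0$.
\end{prop}

\begin{proof}
The denominator in \eqref{on G} vanishes to order $m(g)$, so the condition is necessary. Assume that it holds. Lemma \ref{lemma eigenspace} gives $f(z^jg)=0$ for $j<m(g)$, so $\Phi_f(g)$ has no pole. Let $\psi$ be the family $\Phi_f$ taken modulo $\C[[u]]$. We have just seen that $\psi(F_0)=0$.

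Suppose that $k\geq1$ and $\psi(F_{k-1})=0$. In $\C[[u]]$, each $1-p_v$ is either a unit or $u$ times a unit. Hence \eqref{reduction} gives
\begin{equation}\label{simple pole}
u\,\psi(F_k)=0.
\end{equation}
We show by induction on $m=m(g)$ that $\psi(ag)=0$ for all degree zero products $a$ of $2k$ vectors. Number the eigenvectors of $g$ so that $\zeta\lambda_i=1$ exactly for $i\leq m$. We may take $a$ to be a monomial in the $x_i,y_i$. If it involves an index $i>m$, move that factor to the front; then \eqref{reduction} gives $\psi(ag)=0$. This settles the case $m=0$.

Now let $m\geq1$, and let $a$ involve only indices $i\leq m$. Differentiating \eqref{simple pole} gives $u\partial_u\psi(ag)=-\psi(ag)$. Using \eqref{simple pole} for the term $zag$, and then \eqref{reduction}, we obtain
\[
-\psi(ag)=u\,\psi(\eu\,ag)=\sum_iu\,\psi(x_iy_iag)=\sum_i\frac{uq\lambda_i}{1-q\lambda_i}\,\psi([y_ia,x_i]g).
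\]
The fraction lies in $\C[[u]]$. Its constant term is $-1$ for $i\leq m$ and $0$ for $i>m$. Since $[y_ia,x_i]g\in F_k$, it follows from \eqref{simple pole} that
\[
\psi(ag)=\sum_{i\leq m}\psi([y_ia,x_i]g).
\]
The monomial $a$ has $k$ factors from $y_1,\dots,y_m$, so the defining relations give
\[
\sum_{i\leq m}[y_ia,x_i]\equiv(m+k)a+\sum_sa_ss\pmod{F_{k-1}}.
\]
Here each $a_s$ is a combination of degree zero products of $2k$ vectors, and $s$ runs over the reflections which move one of $x_1,\dots,x_m$. For these $m(sg)<m$ by Lemma \ref{lemma eigenspace}, so $\psi(a_ssg)=0$. Thus $\psi(ag)=(m+k)\psi(ag)$. As $m+k\geq2$, we conclude that $\psi(ag)=0$.
\end{proof}

\subsection{Radicals}

\begin{proof}[Proof of Theorem \ref{thm char}]
The Laurent expansion of $\ch_v(a;\theta+u)$ is $\Phi_f(a)$, where $f(g)=v(e^{\theta z}g)$. The first two assertions therefore follow from Proposition \ref{prop poles} and Lemmas \ref{lemma taylor} and \ref{lemma laurent}.

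The ideal $\bigcap_{v_L\neq0}\Ann L$ is killed by $\ch_v$, so it lies in $I=\Rad T_v$. Conversely, Lemma \ref{lemma taylor} shows that $\ch_v(a;t)$ vanishes identically for $a\in I$. Group the exponents $\beta$ in this series modulo $\Z$. The groups are eigenfunctions of $t\mapsto t+2\pi i$ with distinct eigenvalues, so each vanishes. Hence
\begin{equation}\label{coefficients}
\sum_Lv_L\Tr(a|L_\beta)=0\qquad\text{for all }\beta\text{ and all }a\in I\text{ of degree zero}.
\end{equation}
Let $L^1,\dots,L^p$ be the simple modules with $v_L\neq0$ and $IL\neq0$, and suppose $p>0$. Choose $\beta$ with $L^1_\beta\neq0$. Since $IL^j=L^j$, the density theorem provides $a\in I$ acting as the identity on $L^1_\beta$ and as zero on $L^j_\beta$ for $j>1$. The degree zero component of $a$ contradicts \eqref{coefficients}.
\end{proof}

\begin{cor}\label{cor quotient}
For an ideal $I$, the space of $\zeta$-traces on $H/I$ is isomorphic to the intersection of $\Omega_\theta$ with the span of the classes of the simple modules in $\OO$ killed by $I$.
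\end{cor}

\begin{remark}
With $f$ as above and $m=m(g)$, formula \eqref{on G} gives
\[
T_v(g)=\frac{(-1)^mf(z^mg)}{m!\,\det'(1-\zeta g)},
\]
where $\det'$ is the product of the nonzero eigenvalues on $\h^*$. For $\zeta=\pm1$ this solves the `ground level conditions' of \cite{KV,KT} for $H$ in closed form.
\end{remark}

\section{The Symmetric Group}

Let $W=S_n$ act on $\h=\C^{n-1}$, and let $c=r/d$ be as in \eqref{chain}. The map $w\mapsto\operatorname{sgn}(w)w$ gives a graded isomorphism $H_c\cong H_{-c}$, so we assume $c>0$. We treat all $n$ together and identify $\bigoplus_nK_0(\OO)\otimes\C$ with the ring $\Lambda=\C[p_1,p_2,\dots]$ of symmetric functions, sending $\Delta(\lambda)$ to the Schur function $s_\lambda$. Write
\[
\Lambda=\Lambda'\otimes\Lambda'',\qquad\Lambda'=\C[p_j:d\nmid j],\qquad\Lambda''=\C[p_d,p_{2d},\dots].
\]

\subsection{The filtration by ideals}
Let $X_k\sub\h$ be the set of points having $k$ disjoint groups of $d$ equal coordinates. We use three known facts.
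\begin{enumerate}
\item[(i)] Write $\lambda=d\mu+\nu$ with $\mu,\nu$ partitions and $\nu_i-\nu_{i+1}<d$ for all $i$. Then $L(\lambda)$ has support $X_{|\mu|}$ (Theorem 1.6 of \cite{W}).
\item[(ii)] We have $[L(d\mu)]=s_\mu(x_1^d,x_2^d,\dots)$ (Theorem 1.4 of \cite{EGL}).
\item[(iii)] Parabolic induction is exact and induces the product of $\Lambda$ (Propositions 3.9 and 3.14 of \cite{BE}). By its construction, the module induced from a module $M$ for $W_0$ is supported in $W\cdot(\h^{W_0}\times\operatorname{supp}M)$.
\end{enumerate}
The next lemma is also essentially known; compare \cite{SV,W}.

\begin{lemma}\label{lemma filtration}
The classes of the simple modules killed by $I_k$ span the degree $n$ part of $\Lambda'\otimes\Lambda''_{\geq kd}$.
\end{lemma}

\begin{proof}
The support of $L$ is the zero set of $\Ann L\cap\C[\h]$. By (i), the supports that occur are $X_0\supsetneq\dots\supsetneq X_{\lfloor n/d\rfloor}$. Comparing with \eqref{chain}, we see that $\Ann L=I_j$ exactly when $L$ has support $X_j$. So $I_k$ kills exactly the simple modules supported in $X_k$.

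By (ii), the degree $jd$ part of $\Lambda''$ is spanned by the $[L(d\mu)]$ with $|\mu|=j$. By (i) and (iii), any degree $n$ multiple of such a class is a combination of modules supported in $X_j$. This gives one inclusion. The dimensions agree by (i), since by Glaisher's identity the partitions $\nu$ of a given size are equinumerous with the partitions having no part divisible by $d$.
\end{proof}

\subsection{Two commuting families of operators}
Let $\zeta$ have order $\ell\geq2$. We choose $\theta=2\pi ia/\ell$ with $a$ coprime to $d\ell$, which is possible since $a$ is prescribed only modulo $\ell$. Put $\xi=e^{-\theta c}$. Then $\xi^\ell$ is a primitive $d$th root of unity.

The element $z$ is $-c$ times the sum of the transpositions. Hence $e^{\theta z}$ acts on $\Lambda$ as the operator $U:s_\lambda\mapsto\xi^{\operatorname{cont}(\lambda)}s_\lambda$, where $\operatorname{cont}(\lambda)$ is the sum of the contents of the boxes. A permutation has eigenvalue $\zeta^{-1}$ exactly when it has a cycle of length divisible by $\ell$. For $m>0$ let $b_m=m\,\partial/\partial p_m$, let $b_{-m}$ be multiplication by $p_m$, and put $B_m=U^{-1}b_mU$. The sum of the spaces $\Omega_\theta$ over all $n$ is then
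\begin{equation}\label{omega}
\Omega=U^{-1}\C[p_j:\ell\nmid j]=\bigcap_{m>0,\ \ell|m}\ker B_m.
\end{equation}

\begin{lemma}\label{lemma commute}
Let $m>0$ be divisible by $\ell$. If $d\ell\mid m$, then $B_m$ is a nonzero multiple of $b_m$. Otherwise $B_m=B_m'\otimes1$ for an operator $B_m'$ on $\Lambda'$.
\end{lemma}

\begin{proof}
We use the boson-fermion correspondence (Lectures 4--6 of \cite{KR}), under which $s_\lambda=v_{\lambda_1}\wedge v_{\lambda_2-1}\wedge\cdots$ and $b_m=\sum_{i\in\Z}E_{i-m,i}$. The operator $E_{i-m,i}$ removes boxes of contents $i-m,\dots,i-1$. Therefore
\[
B_m=\xi^{-m(m+1)/2}X,\qquad X=\sum_{i\in\Z}\xi^{mi}E_{i-m,i}.
\]
If $d\ell\mid m$ then $\xi^m=1$, which proves the first claim.

Otherwise $\xi^m\neq1$. Let $m'\neq0$ be divisible by $d$, and let $Y$ be the matrix of $b_{m'}$. The matrices $X$ and $Y$ commute because $\xi^{mm'}=1$. Their commutator on $\Lambda$ is thus the scalar given by the usual cocycle,
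\[
\sum_{i\leq0<j}(X_{ij}Y_{ji}-Y_{ij}X_{ji}).
\]
This is zero unless $m'=-m$, when it equals $\sum_{j=1}^m\xi^{mj}$. In that case $(\xi^m)^m=1$ and $\xi^m\neq1$, so it is zero again. Hence $B_m$ is $\Lambda''$-linear and preserves the joint kernel $\Lambda'$ of $b_d,b_{2d},\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm count}]
By \eqref{omega} and Lemma \ref{lemma commute},
\[
\Omega=\Omega'\otimes\Omega'',\qquad\Omega''=\C[p_{dj}:\ell\nmid j],
\]
for a graded subspace $\Omega'\sub\Lambda'$. The Hilbert series of $\Omega$ is
\[
P(x)=\prod_{\ell\nmid j}(1-x^j)^{-1}=\prod_{j\geq1}\big(1+x^j+\dots+x^{(\ell-1)j}\big).
\]
That of $\Omega''$ is $P(x^d)$, the product of the factors on the right with $d\mid j$. So the Hilbert series of $\Omega'$ is the product of the factors with $d\nmid j$. By Corollary \ref{cor quotient} and Lemma \ref{lemma filtration}, the $\zeta$-traces on $H/I_k$ correspond to the degree $n$ part of $\Omega'\otimes\Omega''_{\geq kd}$, which has the stated dimension.
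\end{proof}

\subsection{The Konstein--Tyutin conjecture}

\begin{proof}[Proof of Theorem \ref{thm conj}]
Set $I_{\lfloor n/d\rfloor+1}=H$. Since the ideals form a chain, $I_k$ is the radical of a supertrace if and only if $H/I_k$ has more supertraces than $H/I_{k+1}$. By Theorem \ref{thm count}, this means that $s=n-kd$ has a partition into distinct parts not divisible by $d$.

If $s=0$, take the empty partition. If $d\nmid s$, take $(s)$. If $d\mid s$ and $s\geq3$, take $(s-1,1)$. The only case left is $d=s=2$, where there is no such partition.

For ordinary traces take $\theta=0$. Only the $n$-cycles have no eigenvalue $1$ on $\h$, so $\Omega_0=\C p_n$. By Lemma \ref{lemma filtration}, a nonzero trace has radical $I_{n/d}$ if $d\mid n$, and radical $0$ otherwise. When $d=2$ and $n=2k+2$, its radical is $I_{k+1}\neq I_k$.
\end{proof}

\begin{remark}
The first counterexample can be checked by hand. Take $n=4$, $c=1/2$, $\theta=\pi i$, and use the basis $s_4,s_{31},s_{22},s_{211},s_{1111}$. Then $U=\operatorname{diag}(-1,-1,1,-1,-1)$, and $\Omega_\theta$ is spanned by $v=(1,3,-2,3,1)$ and $v'=(1,0,1,0,1)$. A supertrace kills $I_1$ when its class is orthogonal to $p_1^4=(1,3,2,3,1)$ and to $p_3p_1=(1,0,-1,0,1)$. This leaves only the multiples of $v-4v'=-3p_2^2$, which also kill $I_2$.
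\end{remark}

\begin{remark}
For $\ell\geq3$ the partition $(1,1)$ is allowed, so every $I_k$ is the radical of a $\zeta$-trace. In particular, the conjecture becomes true if the parity automorphism is replaced by its square root $a\mapsto i^{\deg a}a$.
\end{remark}

\section{Maximal Ideals}

We now prove Theorem \ref{thm max}. We first show that corners of matrix algebras over Cherednik algebras have twisted traces, and then realize $H/I$ as such a corner.

\subsection{Traces on corners}

\begin{prop}\label{prop corner}
Let $(G,\h,c)$ be as in Section \ref{sec cherednik}, and let $\zeta\neq1$. Grade $E=\Mat_p(H_c(G,\h))$ as the endomorphism algebra of a free right module with generators of degrees $d_1,\dots,d_p\in\Z$. If $\pi\in E$ is a nonzero idempotent of degree zero, then $\pi E\pi$ has a nonzero $\zeta$-trace.
\end{prop}

\begin{proof}
Deform the parameter to $(1+\hbar)c$, and let $\widehat E=\bigoplus_jE_j[[\hbar]]$ be the deformed algebra, completed in each degree. Lift $\pi$ to an idempotent $\hat\pi\in\widehat E$ of degree zero.

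Let $f$ be the regular character of $G$. It is supported at the identity, and $m(1)=0$ because $\zeta\neq1$. So Proposition \ref{prop poles} applies to $f$ for every complex value of $\hbar$. The Laurent coefficients of $\Phi_f$ are polynomial in $\hbar$. Therefore
\[
\Phi(X)=\sum_iq^{d_i}\Phi_f(X_{ii})
\]
extends continuously to a $\C[[\hbar]]$-linear map $\widehat E\to\C[[u,\hbar]]$. It is a family with respect to the Euler element $\eu_E=\operatorname{diag}(\eu+d_i)$, and $T=\Phi|_{u=0}$ is a $\C[[\hbar]]$-valued $\zeta$-trace.

The trace of an idempotent matrix over $\C[[\hbar]]$ is its rank modulo $\hbar$. Hence, in $\C((u))[[\hbar]]$,
\[
\Phi(\hat\pi)=\sum_\tau(\dim\tau)\,e^{u(1+\hbar)c_\tau}h_\tau(q),
\]
where the rational function $h_\tau$ is the Hilbert series of $\pi\Delta(\tau)^p$. The $h_\tau$ have nonnegative coefficients, and by faithfulness they are not all zero. The series $e^{u\hbar\gamma}$, $\gamma\in\C$, are linearly independent over $\C((u))$. Grouping the terms by the value of $c_\tau$, we find $\Phi(\hat\pi)\neq0$.

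Thus $T(\hat\pi\,\eu_E^j\,\hat\pi)=\partial_u^j\Phi(\hat\pi)|_{u=0}$ is nonzero for some $j$. Divide the restriction of $T$ to $\hat\pi\widehat E\hat\pi$ by the largest possible power of $\hbar$, and set $\hbar=0$. The result is a nonzero $\zeta$-trace on $\pi E\pi$.
\end{proof}

\subsection{Matrix differential operators}\label{sec matrix}
From now on $W$ is a complex reflection group and $H=H_c(W,\h)$. Fix an invariant Hermitian form on $\h$. Let $W_0$ be a parabolic subgroup, and write $\fa=\h^{W_0}$ and $\fb=\fa^\perp$. Then $H_c(W_0,\h)=D(\fa)\otimes H_0$ with $H_0=H_c(W_0,\fb)$. Let $L$ be a finite dimensional simple $H_0$-module. It is graded, so $\fb^*$ acts on it nilpotently.

We call the hyperplanes $\fa\cap\ker\alpha_s$, $s\in S\setminus W_0$, the \emph{walls}, and write $\fa^\circ$ for their complement in $\fa$. By Steinberg's theorem, $W_0$ is generated by reflections and is the stabilizer of each point of $\fa^\circ$. Put
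\[
\delta=\sum_{w\in W}w\Big(\prod_{s\in S\setminus W_0}\alpha_s^{|W|}\Big)\in\C[\h]^W,\qquad\bar\delta=\delta|_{\fa}.
\]
Only the terms with $w\in N_W(W_0)$ survive on $\fa$, and they are all equal. So $\bar\delta$ vanishes exactly on the walls.

Let $N\sub N_W(W_0)$ be the stabilizer of the isomorphism class of $L$. Let $\widetilde N$ be the finite group of pairs $(n,\varphi)\in N\times GL(L)$ with $(\det\varphi)^{|W_0|}=1$ and $\varphi a=n(a)\varphi$ for all $a\in H_0$. It contains $W_0$ as a normal subgroup via $w\mapsto(w,w|_L)$. The group $\Gamma=\widetilde N/W_0$ acts on $\fa$, and the kernel is the central subgroup $\mu$ of scalars. Let $\varepsilon\in\C\mu$ be the idempotent on which each scalar acts by its inverse, and put
\[
\DD=(D(\fa^\circ)\rtimes\Gamma)\varepsilon.
\]

The space $\DD\otimes L$ is a $D(\fa)\otimes H_0$-module on which the $\alpha_s$, $s\notin W_0$, are invertible. The diagonal action of $\widetilde N$ on it factors through $N$. The formulas \eqref{BE} preserve the subspace $\Fun_N(W,\DD\otimes L)$, which is a graded free right $\DD$-module of rank $r=[W:N]\dim L$. Choosing coset representatives and a homogeneous basis of $L$, we get a graded homomorphism
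\[
\rho:H\to\Mat_r(\DD).
\]

\begin{lemma}\label{lemma kernel}
Every maximal ideal $I$ of $H$ is the kernel of $\rho$ for some $(W_0,L)$.
\end{lemma}

\begin{proof}
By Ginzburg's theorem \cite{G}, every primitive ideal is the annihilator of a simple module in $\OO$. So $I=\Ann M$ for such a module $M$. Let $b$ be a generic point of its support, with stabilizer $W_0$. By Section 3.5 and Proposition 3.23 of \cite{BE}, the completion of $M$ at $Wb$ is $\Fun_{W_0}(W,\C[[\fa]]_b\otimes\operatorname{Res}_bM)$, where $\operatorname{Res}_bM$ is a nonzero finite dimensional $H_0$-module. Let $L$ be a simple submodule of $\operatorname{Res}_bM$.

For a $D(\fa^\circ)$-module $F$, the algebra $H$ acts on $\Fun_{W_0}(W,F\otimes L)$ by matrices over $D(\fa^\circ)$ which do not depend on $F$. The ideal $I$ acts by zero for the faithful module $F=\C[[\fa]]_b$, and hence also for $F=\DD$. Thus $I\sub\ker\rho$, and equality follows from maximality.
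\end{proof}

\begin{lemma}\label{lemma localization}
Every element of $\Mat_r(\DD)$ has the form $\rho(\delta)^{-j}\rho(a)$ with $a\in H$.
\end{lemma}

\begin{proof}
The matrix $\rho(\delta)$ is $\bar\delta$ plus a nilpotent matrix over $\C[\fa]$, so it is invertible. Since $\delta$ is locally ad-nilpotent, the elements in question form a subalgebra $R$.

The ring $\C[\h][\delta^{-1}]$ acts through a quotient whose reduced spectrum is the disjoint union of the $W$-translates of $\fa^\circ$. Hence $R$ contains the projection $p^+$ onto maps supported on $N_W(W_0)$. For the same reason it contains $p^+\psi$ for each rational function $\psi$ on $\h$ whose denominator is nowhere zero on $\fa^\circ$. Substituting $s\mapsto wsw^{-1}$ in \eqref{BE} shows that
\[
p^+\rho(y)p^+-\sum_{s\in S\setminus W_0}\kappa_s\langle\alpha_s,y\rangle(p^+\alpha_s^{-1})(\rho(s)-1)p^+
\]
acts on the image of $p^+$ by $f(w)\mapsto w(y)f(w)$. So $R$ contains the operator $f(w)\mapsto w(a)f(w)$ on this image for every $a\in D(\fa^\circ)\otimes H_0$.

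By the density theorem there is $a\in H_0$ such that $w(a)$ acts on $L$ as $1$ for $w\in N$ and as $0$ for the other $w\in N_W(W_0)$. Hence $R$ contains the projection $p$ onto maps supported on $N$. Identify these maps with $\DD\otimes L$ by evaluating at $1$. Then $pRp$ contains $D(\fa^\circ)\otimes\End L$ and the image of $N$, so it equals $\DD\otimes\End L$. The $W$-conjugates of $p$ are orthogonal idempotents with sum $1$, and the lemma follows.
\end{proof}

\subsection{Exponents along a wall}
Fix a wall $Z$. Let $W_1$ be its pointwise stabilizer in $W$, and put $\h_1=Z^\perp$ and $H_1=H_c(W_1,\h_1)$. Then $\fa=Z\oplus\fl$ for the line $\fl=\fa\cap\h_1$. Let $x=x_Z\in\fa^*$ be an equation of $Z$, viewed also as a coordinate on $\fl$, and put $\sigma=x\partial_x$.

The pointwise stabilizer $\Gamma_Z$ of $Z$ in $\Gamma$ is abelian, because $\Gamma_Z/\mu$ is cyclic. Let $\ell=|\Gamma_Z/\mu|$. We have $\varepsilon=\sum_{\chi\in\Xi}\varepsilon_\chi$, where $\Xi$ is a set of $\ell$ characters of $\Gamma_Z$ and the $\varepsilon_\chi$ are their idempotents. If $\Gamma_Z$ acts on $x$ by the character $\omega$, then multiplication by $\omega$ permutes $\Xi$ cyclically, and $x\varepsilon_\chi=\varepsilon_{\chi\omega}x$. Let $\Z$ act on $\C\times\Xi$ with generator $(\beta,\chi)\mapsto(\beta+1,\chi\omega)$.

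Section \ref{sec matrix}, applied to $(W_1,\h_1,W_0,L)$, gives an invariant $\delta_1$ of positive degree and a homomorphism
\[
\rho_1:H_1\to\Mat_{r_1}(\DD_Z),\qquad\DD_Z=(D(\fl\setminus0)\rtimes\Gamma_Z)\varepsilon.
\]
Consider the $\DD_Z$-module $\FF=\bigoplus_{(\beta,\chi)\in\C\times\Xi}\FF_{\beta,\chi}$, where $\FF_{\beta,\chi}=x^\beta\C[v]$ and $v$ stands for $\log x$. On this summand $\Gamma_Z$ acts by $\chi$ and $\sigma$ acts by $\beta+\partial_v$, while $x$ maps it onto $\FF_{\beta+1,\chi\omega}$. Any submodule $\GG\sub\FF$ has the form
\[
\GG=\bigoplus\GG_{\beta,\chi},\qquad\GG_{\beta,\chi}=x^\beta\C[v]_{<\nu(\beta,\chi)},
\]
for a function $\nu:(\C\times\Xi)/\Z\to\{0,1,\dots,\infty\}$.

Choose, once for all walls, a homogeneous $P\in S(\h)^W$ of positive degree whose orthogonal projection to each $S(\fl)$ is nonzero. Let $P_1\in S(\h_1)^{W_1}$ be its projection, and let $\NN\sub\FF^{r_1}$ be the set of vectors killed by a power of $\rho_1(P_1)$. By ad-nilpotence, $\NN$ is an $H_1$-submodule. We grade $\FF^{r_1}$ by $\beta$, shifted by the degrees of the basis vectors.

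\begin{lemma}\label{lemma exponents}
We have $\NN_\beta=0$ for $\Re\beta\ll0$. There is a unique submodule $\GG\sub\FF$ with $\NN_\beta=(\GG^{r_1})_\beta$ for $\Re\beta\gg0$, and the values of its function $\nu$ sum to $\ell$.
\end{lemma}

\begin{proof}
Passing to powers, we may assume that $P_1$ and $\delta_1$ have the same degree $k$ as polynomials. The operator $\rho_1(P_1)$ has degree $-k$ and order $k$, and its leading term is a nonzero scalar multiple of $\partial_x^k$. Each graded piece of $\FF^{r_1}$ is a copy of $\C[v]^{r_1\ell}$. On the piece of degree $\beta$, the operator $\rho_1(P_1)$ is $Q(\beta+\partial_v)$, where $Q$ is a fixed matrix polynomial of degree $k$ with invertible leading coefficient.

By the Smith normal form, $Q(\beta+\partial_v)$ is surjective, with kernel of dimension $\operatorname{ord}_\beta\det Q$. Hence
\[
\dim\NN_\beta=\sum_{j\geq0}\operatorname{ord}_{\beta-jk}\det Q.
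\]
This is zero for $\Re\beta\ll0$ and $k$-periodic for $\Re\beta\gg0$. Its sum over a strip $t\leq\Re\beta<t+k$ with $t\gg0$ is $\deg\det Q=kr_1\ell$.

By periodicity, the injective map $\rho_1(\delta_1):\NN_\beta\to\NN_{\beta+k}$ is bijective for $\Re\beta\gg0$. So $\NN$ agrees in those degrees with $\bigcup_j\rho_1(\delta_1)^{-j}\NN$. By Lemma \ref{lemma localization} this union is a $\Mat_{r_1}(\DD_Z)$-submodule, and so it has the form $\GG^{r_1}$. Its dimension over the strip is $kr_1\sum\nu$, which gives $\sum\nu=\ell$. Uniqueness is clear from the description of submodules.
\end{proof}

\begin{lemma}\label{lemma choice}
One can choose, for all walls $Z$, elements $b_Z=\sum_{\chi\in\Xi}\beta_\chi\varepsilon_\chi$ such that:
\begin{enumerate}
\item[(i)] each orbit $o\in(\C\times\Xi)/\Z$ contains exactly $\nu(o)$ of the pairs $(\beta_\chi,\chi)$;
\item[(ii)] $\gamma b_Z\gamma^{-1}=b_{\gamma Z}$ for all $\gamma\in\Gamma$.
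\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\widetilde N$ carries the data $(W_1,P_1,\rho_1)$ for one wall to the data for its translate. So the functions $\nu$ are $\Gamma$-equivariant. It is therefore enough to find, for one wall in each orbit, an element $b_Z$ satisfying (i) and fixed by the stabilizer of $Z$.

If $\gamma Z=Z$ and $g\in\Gamma_Z$, then $\gamma g\gamma^{-1}g^{-1}\in\mu$. Thus the stabilizer acts on $\Xi$ through multiplication by a subgroup $C\sub\langle\omega\rangle$. The group $C$ acts freely on $\Xi$ and on $(\C\times\Xi)/\Z$. By Lemma \ref{lemma exponents}, the multiset defined by $\nu$ splits into $\ell/|C|$ orbits of $C$, and so does $\Xi$. Match these two collections. If $Co$ is matched with $C\chi$, choose a point $(\beta,\chi)\in o$, and put $\beta_{\chi'}=\beta$ for all $\chi'\in C\chi$.
\end{proof}

Let $A_Z\sub\DD_Z$ be the algebra generated by $x$, $\Gamma_Z\varepsilon$ and $\nabla=x^{-1}(\sigma-b_Z)$.

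\begin{lemma}\label{lemma local}
For all large $k$ we have $x^k\rho_1(H_1)x^k\sub\Mat_{r_1}(A_Z)$.
\end{lemma}

\begin{proof}
Write a matrix entry of an element of $\rho_1(H_1)$ as $\sum_{j,\chi}x^{-j}Q_{j,\chi}(\sigma)\varepsilon_\chi$, with polynomials $Q_{j,\chi}$. Since $H_1$ preserves $\NN$, Lemma \ref{lemma exponents} gives a constant $k_0$, independent of the element, such that $Q_{j,\chi}(\sigma)$ kills $\GG_{\beta,\chi}$ for $k_0\leq\Re\beta<j-k_0$. In other words,
\begin{equation}\label{vanishing}
\operatorname{ord}_\beta Q_{j,\chi}\geq\nu(\beta,\chi)\qquad\text{for }k_0\leq\Re\beta<j-k_0.
\end{equation}
Let $k\geq k_0+\max_\eta|\Re\beta_\eta|$. Multiplying a term by $x^k$ on both sides gives
\[
x^{2k-j}Q_{j,\chi}(\sigma+k)\varepsilon_{\chi\omega^{-k}}.
\]
As $\sigma\in A_Z$, this lies in $A_Z$ if $j\leq2k$. For $j>2k$ we have
\[
\nabla^{j-2k}\varepsilon_{\chi\omega^{-k}}=x^{2k-j}\prod_{i=0}^{j-2k-1}\big(\sigma-i-\beta_{\chi\omega^{-k-i}}\big)\varepsilon_{\chi\omega^{-k}},
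\]
so it suffices to show that this product divides $Q_{j,\chi}(\sigma+k)$.

Let $\beta$ be a root of the product. Each factor vanishing at $\beta$ gives a character $\eta=\chi\omega^{-k-i}$ with $(\beta_\eta,\eta)$ in the orbit of $(\beta+k,\chi)$, and $\eta$ determines $i=\beta-\beta_\eta$. By Lemma \ref{lemma choice}(i), the multiplicity of $\beta$ is at most $\nu(\beta+k,\chi)$. Our choice of $k$ ensures $k_0\leq\Re(\beta+k)<j-k_0$, so \eqref{vanishing} gives the divisibility.
\end{proof}

\subsection{Comparison with a Cherednik algebra for $\Gamma$}
Let $H'\sub\DD$ be generated by $\C[\fa]$, $\Gamma\varepsilon$ and the operators
\[
\nabla_y=\partial_y-\sum_Z\langle x_Z,y\rangle x_Z^{-1}b_Z,\qquad y\in\fa.
\]
Expand each $b_Z$ in the basis $\Gamma_Z$ of $\C\Gamma_Z$. The terms from $\mu$ contribute a closed $\Gamma$-invariant $1$-form, which can be removed by an automorphism of $\DD$. By Lemma \ref{lemma choice}(ii), the other terms give Dunkl operators \eqref{dunkl} for some parameter $c'$. Hence
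\[
H'\cong H_{c'}(\Gamma,\fa)\varepsilon,\qquad\gr H'=(\C[\fa\times\fa^*]\rtimes\Gamma)\varepsilon,\qquad\DD=\C[\fa^\circ]H'.
\]

\begin{prop}\label{prop comparison}
For all large $k$ we have $\bar\delta^k\rho(H)\bar\delta^k\sub\Mat_r(H')$.
\end{prop}

\begin{proof}
Let $R_Z\sub\C(\fa)$ be the local ring along a wall $Z$. Since $H'$ is free over $\C[\fa]$, an element of $\DD$ lies in $H'$ as soon as it lies in $R_ZH'$ for every $Z$.

Fix $Z$, and let $B$ be the algebra generated by $R_Z$, $D(Z)$ and $A_Z$. Its generators $\nabla$ and $\partial_y$, $y\in Z$, each differ from some $\nabla_y$ by an element of $R_Z\Gamma$. Their commutators with $R_Z$ lie in $R_Z\Gamma_Z$. Hence left multiplication by $B$ preserves $R_ZH'$, and so $B\Gamma\sub R_ZH'$.

By \eqref{transitive}, the module which defines $\rho$ is a submodule of
\[
\Fun_{N\cap W_1}(W,\DD\otimes L)=\Fun_{W_1}(W,\DD^{r_1}),
\]
where $H_c(W_1,\h)=D(Z)\otimes H_1$ acts on $\DD^{r_1}$ through $1\otimes\rho_1$. By \eqref{BE}, an element of $H$ acts here by a block matrix whose blocks are sums of terms $\psi a$. In such a term $a\in D(Z)\otimes H_1$, and $\psi$ is a rational function whose denominator is a product of $\alpha_s$ with $s\notin W_1$. These $\alpha_s$ do not vanish identically on $Z$, so $\psi$ acts by a matrix over $R_Z$. By Lemma \ref{lemma local}, all entries lie in $x^{-k}Bx^{-k}$, for a $k$ independent of the element.

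The values of an $N$-equivariant map are obtained from its values at representatives of $N\backslash W$ by matrices over $\C\Gamma$. So the entries of $\rho(H)$ lie in $x^{-k}Bx^{-k}\Gamma$. Finally $\bar\delta$ is $\Gamma$-invariant and divisible by $x$. Therefore the entries of $\bar\delta^k\rho(H)\bar\delta^k$ lie in $B\Gamma\sub R_ZH'$.
\end{proof}

\subsection{Simple quotients}

\begin{proof}[Proof of Theorem \ref{thm max}]
Let $I$ be maximal. By Lemma \ref{lemma kernel} we may identify $H/I$ with $A=\rho(H)$. Put $M=\Mat_r(H')$, take $k$ as in Proposition \ref{prop comparison}, and consider the nonzero graded $A$-bimodule
\[
J=A\bar\delta^kM\bar\delta^kA\sub\bar\delta^{-k}M\bar\delta^{-k}.
\]

We claim that $J$ is finitely generated as a right $A$-module. For the order filtration, $\gr J\sub\bar\delta^{-2k}\gr M$. Let $\C[\h]\otimes S(\h)$ act on the latter from the right as follows. The factor $\C[\h]$ acts by block diagonal matrices, with each block given by $\C[\h]\to\C[\fa]\otimes\End L$. The factor $S(\h)$ acts through its projection to $S(\fa)$. This module is finitely generated, so it is a Noetherian module over $\C[\h]^W\otimes S(\h)^W$. By \eqref{BE}, the invariants act by the principal symbols of their images under $\rho$. Hence $\gr J$ is a submodule, and the claim follows.

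By the claim and Lemma \ref{lemma localization}, $\rho(\delta)^jJ\sub A$ for some $j$. So the two-sided ideal $\{a\in A:aJ\sub A\}$ is nonzero. Since $A$ is simple, we get $J\sub A$, and then $J=A$.

Write $1=\sum_{i=1}^pa_ib_i$, with $a_i\in A\bar\delta^kM$ and $b_i\in M\bar\delta^kA$ homogeneous of opposite degrees. By Proposition \ref{prop comparison}, $b_iAa_j\sub M$. The matrix $\pi=(b_ia_j)$ is idempotent, and
\[
A\to\pi\Mat_p(M)\pi,\qquad a\mapsto(b_iaa_j),
\]
is an isomorphism, with inverse $X\mapsto\sum a_iX_{ij}b_j\in J=A$. It is graded once the $i$th summand is shifted by $\deg a_i$. As $H'$ is a direct factor of $H_{c'}(\Gamma,\fa)$, Proposition \ref{prop corner} gives a nonzero $\zeta$-trace on $A$. The radical of its pullback to $H$ is a proper ideal containing $I$, so it equals $I$.

If $H$ is not simple, it has a nonzero maximal ideal, and so a nonzero degenerate supertrace. If $H$ is simple, the radical of every nonzero supertrace is zero.
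\end{proof}

\begin{remark}
If $-1\in W$, then $T\mapsto T(-\cdot(-1_W))$ takes supertraces to traces and preserves radicals. For such groups every maximal ideal is also the radical of an ordinary trace.
\end{remark}

\begin{thebibliography}{GGOR}

\bibitem[BKT]{BKT} I.~A. Batalin, S.~E. Konstein and I.~V. Tyutin, \emph{Ideals generated by traces or by supertraces in the symplectic reflection algebra $H_{1,\nu}(I_2(2m+1))$ II}, arXiv:2012.05779.

\bibitem[BC]{BC} Yu. Berest and O. Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, Comm. Math. Phys. 400 (2023), 133--178.

\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425; arXiv:0803.3639.

\bibitem[C]{C} T. Chmutova, \emph{Twisted symplectic reflection algebras}, preprint (2005).

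\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky and I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. 277 (2015); arXiv:1304.3412.

\bibitem[ES]{ES} P. Etingof and D. Stryker, \emph{Short star-products for filtered quantizations, I}, SIGMA 16 (2020); arXiv:1909.13588.

\bibitem[FW]{FW} Z. Friedman and B. Webster, \emph{Degenerate twisted traces on quantized Kleinian singularities of type A}, arXiv:2406.07708.

\bibitem[GO]{GO} D. Gaiotto and T. Okazaki, \emph{Sphere correlation functions and Verma modules}, J. High Energy Phys. (2020).

\bibitem[G]{G} V. Ginzburg, \emph{On primitive ideals}, Selecta Math. 9 (2003), 379--407.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\OO$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

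\bibitem[KR]{KR} V.~G. Kac and A.~K. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[KMP]{KMP} J. Kamnitzer, M. McBreen and N. Proudfoot, \emph{The quantum Hikita conjecture}, Adv. Math. 390 (2021); arXiv:1807.09858.

\bibitem[K]{K} S.~E. Konstein, \emph{Three-particle Calogero model: supertraces and ideals on the algebra of observables}, Theoret. and Math. Phys. 116 (1998).

\bibitem[KT1]{KT} S.~E. Konstein and I.~V. Tyutin, \emph{The number of independent traces and supertraces on symplectic reflection algebras}, J. Nonlinear Math. Phys. 21 (2014); arXiv:1308.3190.

\bibitem[KT2]{KT2} S.~E. Konstein and I.~V. Tyutin, \emph{Ideals generated by traces in the algebra of symplectic reflections $H_{1,\nu_1,\nu_2}(I_2(2m))$}, Theoret. and Math. Phys. 187 (2016).

\bibitem[KT3]{KT3} S.~E. Konstein and I.~V. Tyutin, \emph{Ideals generated by traces or by supertraces in the symplectic reflection algebra $H_{1,\nu}(I_2(2m+1))$}, arXiv:1612.00536.

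\bibitem[KV]{KV} S.~E. Konstein and M.~A. Vasiliev, \emph{Supertraces on the algebras of observables of the rational Calogero model with harmonic potential}, J. Math. Phys. 37 (1996); arXiv:hep-th/9512038.

\bibitem[L]{L} I. Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. 18 (2012); arXiv:1001.0239.

\bibitem[LS]{LS} I. Losev and S. Shelley-Abrahamson, \emph{On refined filtration by supports for rational Cherednik categories $\OO$}, arXiv:1612.08211.

\bibitem[SV]{SV} P. Shan and E. Vasserot, \emph{Heisenberg algebras and rational double affine Hecke algebras}, J. Amer. Math. Soc. 25 (2012).

\bibitem[V]{V} M.~A. Vasiliev, \emph{Higher spin algebras and quantization on the sphere and hyperboloid}, Internat. J. Modern Phys. A 6 (1991).

\bibitem[W]{W} S. Wilcox, \emph{Supports of representations of the rational Cherednik algebra of type A}, Adv. Math. 314 (2017); arXiv:1012.2585.

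\end{thebibliography}
\end{document}
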